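# A short proof of cup-length multiplicity for semiclassical magnetic Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cingolani, Jeanjean and Tanaka proved that the magnetic nonlinear Schrödinger equation with a Berestycki–Lions nonlinearity has at least $\operatorname{cupl}(K)+1$ semiclassical solutions concentrating at the bottom $K$ of a potential well. We give a short proof of their theorem, including its concentration and decay statements. A single bound on the kinetic energy replaces their neighbourhood of approximate solutions. A separation argument on a finite-dimensional cylinder replaces their equivariant relative category theory. The proof needs no differentiability or growth assumptions on the potentials.

## 1. Introduction

Let $N\ge3$ and $2^*=2N/(N-2)$. We study
$$
\Big(\frac{\varepsilon}{i}\nabla-A(x)\Big)^2v+V(x)v=f(|v|^2)v,\qquad v:\mathbb R^N\to\mathbb C, \tag{1}
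$$
under the following assumptions.

* **(A)** $A:\mathbb R^N\to\mathbb R^N$ is continuous.
* **(V)** $V:\mathbb R^N\to\mathbb R$ is continuous, $\inf V>0$, and $m:=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded domain $\Omega$.
* **(f)** $f:[0,\infty)\to\mathbb R$ is continuous, $f(0)=0$, and $|f(t^2)|\le C(1+t^{q-2})$ for some $q\in(2,2^*)$. The primitive $F(s)=\int_0^sf$ satisfies $F(\xi_0^2)>m\xi_0^2$ for some $\xi_0>0$.

The set $K=\{y\in\Omega:V(y)=m\}$ is compact and nonempty. Let $\bar H^*$ denote Alexander–Spanier cohomology over a field. The cup-length $\operatorname{cupl}(K)$ is the largest number of positive-degree classes in $\bar H^*(K)$ with nonzero product, the empty product being $1$. The limit equation is
$$
-\Delta\omega+m\omega=f(\omega^2)\omega,\qquad \omega\in H^1(\mathbb R^N). \tag{2}
$$

**Theorem.** *Assume (A), (V), (f), and let $k=\operatorname{cupl}(K)$. For all small $\varepsilon>0$, equation (1) has nonzero continuous weak solutions $v_\varepsilon^0,\dots,v_\varepsilon^k$ of finite energy with pairwise distinct moduli. In particular their $\mathbb S^1$-orbits are distinct. Each $|v^j_\varepsilon|$ attains its maximum, and for any choice of maximum points $a^j_\varepsilon$:*

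1. *$\operatorname{dist}(a^j_\varepsilon,K)\to0$ as $\varepsilon\to0$;*
2. *$|v^j_\varepsilon(x)|\le Ce^{-c|x-a^j_\varepsilon|/\varepsilon}$, with $C,c>0$ independent of $\varepsilon$;*
3. *every sequence $\varepsilon\to0$ has a subsequence along which $|v^j_\varepsilon(a^j_\varepsilon+\varepsilon\,\cdot)|$ converges uniformly on $\mathbb R^N$ to a positive least energy solution of (2).*

### Previous results

For power nonlinearities, Cingolani [5] obtained multiple solutions of (1) near the global minima of $V$ by working on the Nehari manifold. That manifold is not available under the Berestycki–Lions conditions (f) of [1]. Under these conditions, concentrating solutions were constructed by Byeon and Jeanjean [3] for $A=0$, and by Cingolani, Jeanjean and Secchi [7] in the magnetic case.

The bound $\operatorname{cupl}(K)+1$ is due to Cingolani, Jeanjean and Tanaka, in [8] for $A=0$ and in [9, Theorem 1.1 and Remark 1.3] for (1). The result of [9] is the theorem above under the extra assumptions that $A$ is $C^1$ with at most exponentially growing Jacobian and that $V$ is bounded. The authors remark that the last assumption could be removed.

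Their scheme was later adapted to Choquard, fractional and critical equations [10, 6, 13]. The variant in [10] replaces the penalization by a deformation of the tails, but keeps the neighbourhood of approximate solutions and the relative category. I know of no simpler proof, even for $A=0$.

### What is new

The contribution is the proof, and the weaker hypotheses are a by-product. The argument is organized around the kinetic norm $\tau(u)=\|(\nabla-iA(\varepsilon x))u\|_2$.

| Ingredient of [8, 9] | Replacement here |
|---|---|
| Existence, compactness and uniform decay of a family of limit solutions; classification of complex ground states | A best constant and one compactly supported near-optimizer |
| A neighbourhood of that family, with a Pohozaev map and a centre of mass constructed on it | The function $\tau$ and an explicit barycentre |
| A gradient estimate on an annular region, proved by spatial splitting | Fatou's lemma and Sobolev's inequality (Lemma 4) |
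| Equivariant deformation, relative category, category and cup-length of maps of pairs | One flow, a pigeonhole argument and Mayer–Vietoris (Proposition 6) |

Several ideas are borrowed. The truncation is that of del Pino and Felmer [12], with a continuous cut-off as in [16, 11]. Barycentres of the type used here are standard; see for instance [11]. The best constant and the dilation paths come from [1, 15]. The topological argument is in the spirit of Ważewski's principle [19] and the cup-length argument of Conley and Zehnder [4]. No result on singularly perturbed problems and no critical point theorem is quoted in the proof.

### Standard tools

Besides Sobolev embeddings, interior $L^p$ estimates for $\Delta$ and the maximum principle, we use the following facts.

**(T1) Diamagnetic inequality** [17, Theorem 7.21]. If $A$ is continuous and $u,(\nabla-iA)u\in L^2$, then $|u|\in H^1$ and $|\nabla|u||\le|(\nabla-iA)u|$. Hence $\|u\|_{2^*}\le S\|(\nabla-iA)u\|_2$ with $S=S(N)$.

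**(T2) Pohozaev identity** ([1]; [2] for vector-valued functions). Let $b$ be real and continuous with $|b(t)|\le C(1+t^{q-2})$, and let $B(t)=\int_0^tb(s)s\,ds$. If $U\in H^1(\mathbb R^N,\mathbb C)$ solves $-\Delta U=b(|U|)U$, then $\|\nabla U\|_2^2=2^*\int B(|U|)$.

**(T3) Local boundedness** [14, Theorem 4.1]. If $0\le v\in H^1(B_2)$ satisfies $-\Delta v\le c(x)v$ weakly and $\|c\|_{L^p(B_2)}\le M$ with $p>N/2$, then $\sup_{B_1}v\le C(N,p,M)\|v\|_{L^{2^*}(B_2)}$.

**(T4) Cohomology** [18, Chapter 6]. The functor $\bar H^*$ is homotopy invariant, and the Mayer–Vietoris sequence of two compact subsets of a Euclidean space is exact. Every class on a compact subset of $\mathbb R^N$ extends to an open neighbourhood. If open sets $Z_1,\dots,Z_k$ cover $Z$ and $\xi_j\in\bar H^*(Z)$ vanishes on $Z_j$, then $\xi_1\smile\dots\smile\xi_k=0$.

## 2. The truncated functional

Put $\kappa=\frac12\inf V$ and $h(t)=(f(t^2)-\kappa)_+$. Since $h$ vanishes near $0$,
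$$
h(t)\le C\min\{t^{q-2},t^{2^*-2}\}.
$$
Fix $\chi\in C_c(\Omega,[0,1])$ equal to $1$ near $K$. For $y\in\mathbb R^N$ and $t\ge0$ define
$$
g(y,t)=\min\{f(t^2),\kappa\}+\chi(y)h(t)-V(y),
$$
$$
G(y,t)=\int_0^tg(y,s)s\,ds,\qquad G_0(t)=\tfrac12\big(F(t^2)-mt^2\big).
$$
Then $g(y,t)\le f(t^2)-V(y)$, with equality if $\chi(y)=1$ or $h(t)=0$. In particular $G(y,\cdot)=G_0$ for $y\in K$, and
$$
G(y,t)\le G_0(t)-\tfrac12(V(y)-m)t^2\le G_0(t)\qquad\text{for }y\in\Omega. \tag{3}
$$
For all $y\in\mathbb R^N$,
$$
g(y,t)\le-\tfrac12V(y)+\chi(y)h(t),\qquad G(y,t)\le-\tfrac14V(y)t^2+Ct^{2^*}. \tag{4}
$$

We rescale by $u(x)=v(\varepsilon x)$. Let
$$
\tau(u)=\|(\nabla-iA(\varepsilon x))u\|_2,\qquad \|u\|^2=\tau(u)^2+\int V(\varepsilon x)|u|^2,
$$
and let $H_\varepsilon$ be the real Hilbert space obtained by completing $C_c^\infty(\mathbb R^N,\mathbb C)$ in this norm. It embeds in $H^1_{\rm loc}$. By (T1) it also embeds in $L^2\cap L^{2^*}$, uniformly in $\varepsilon$. The function $\tau$ is $1$-Lipschitz on $H_\varepsilon$. The functional
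$$
J_\varepsilon(u)=\tfrac12\tau(u)^2-\int G(\varepsilon x,|u|)
$$
is of class $C^1$. By (4) and (T1),
$$
J_\varepsilon(u)\ge\tfrac14\|u\|^2-C\tau(u)^{2^*}. \tag{5}
$$
Thus upper bounds on $J_\varepsilon$ and $\tau$ bound the norm, uniformly in $\varepsilon$.

**Lemma 1.** *For fixed $\varepsilon$, every bounded sequence $(u_n)$ with $J_\varepsilon'(u_n)\to0$ has a convergent subsequence.*

*Proof.* Along a subsequence, $u_n\to u$ weakly, in $L^q_{\rm loc}$ and almost everywhere. Hence $J_\varepsilon'(u)=0$. For every $w\in H_\varepsilon$,
$$
J_\varepsilon'(w)w=\tfrac12\|w\|^2+\Phi(w)-\int\chi(\varepsilon x)h(|w|)|w|^2, \tag{6}
$$
where
$$
\Phi(w)=\tfrac12\tau(w)^2+\int\big(\tfrac12V(\varepsilon x)-\min\{f(|w|^2),\kappa\}\big)|w|^2 .
$$
The integrand in $\Phi$ is nonnegative, so $\liminf\Phi(u_n)\ge\Phi(u)$. The last integral in (6) converges along $(u_n)$ because $\chi$ has compact support. Since $J_\varepsilon'(u_n)u_n\to0=J_\varepsilon'(u)u$, we get $\limsup\|u_n\|\le\|u\|$, so $u_n\to u$. ∎

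## 3. The kinetic norm

Let $\Lambda$ be the best constant in the dilation-invariant inequality
$$
\int G_0(|v|)\le\Lambda\|\nabla v\|_2^{2^*},\qquad v\in H^1(\mathbb R^N,\mathbb R). \tag{7}
$$
It is finite because $G_0(t)\le Ct^{2^*}$. It is positive because $G_0(\xi_0)>0$: take $v=\xi_0$ on a large ball and cut it off in a shell of width $1$.

The function $e(s)=\frac12s^2-\Lambda s^{2^*}$ has a unique maximum point $\tau_0$ on $(0,\infty)$, and
$$
2^*\Lambda\tau_0^{2^*-2}=1,\qquad E:=e(\tau_0)=\tau_0^2/N .
$$

**Lemma 2.** *Let $y\in\Omega$, and let $U\in H^1(\mathbb R^N,\mathbb C)\setminus\{0\}$ solve $-\Delta U=g(y,|U|)U$. Then $\|\nabla U\|_2\ge\tau_0$. If equality holds, then $y\in K$ and $|U|$ is a positive least energy solution of (2).*

*Proof.* By (T2), (3) and (7),
$$
\frac1{2^*}\|\nabla U\|_2^2=\int G(y,|U|)\le\int G_0(|U|)\le\Lambda\|\nabla|U|\|_2^{2^*}\le\Lambda\|\nabla U\|_2^{2^*}.
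$$
This gives $\|\nabla U\|_2\ge\tau_0$.

If $\|\nabla U\|_2=\tau_0$, all these inequalities are equalities. Then $V(y)=m$ by (3). Moreover $\omega=|U|$ has $\|\nabla\omega\|_2=\tau_0$ and minimizes $\Lambda\|\nabla v\|_2^{2^*}-\int G_0(|v|)$. Since $2^*\Lambda\tau_0^{2^*-2}=1$, its Euler–Lagrange equation is (2). By (T3) and the strong maximum principle, $\omega>0$.

By (T2) and the first assertion, every nonzero solution $v$ of (2) has energy
$$
\tfrac12\|\nabla v\|_2^2-\int G_0(|v|)=\tfrac1N\|\nabla v\|_2^2\ge E .
$$
Equality holds for $\omega$. ∎

**Lemma 3.** *Let $\delta>0$. For small $\varepsilon$, $\tau(u)=\tau_0$ implies $J_\varepsilon(u)\ge E-\delta$.*

*Proof.* Take $\zeta\in C_c^\infty(\Omega,[0,1])$ equal to $1$ on $\operatorname{supp}\chi$. For all $y$ and $t$,
$$
G(y,t)\le G(y,\zeta(y)t)\le G_0(\zeta(y)t).
$$
The first inequality holds because, where $\zeta(y)<1$, we have $\chi(y)=0$ and $G(y,\cdot)$ is decreasing by (4). The second is (3) if $y\in\Omega$ and is trivial otherwise.

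We may assume $J_\varepsilon(u)\le E$, so that $\|u\|_2\le C$ by (5). Then $v=\zeta(\varepsilon x)|u|$ satisfies $\|\nabla v\|_2\le\tau_0+C\varepsilon$ by (T1). Now (7) gives
$$
J_\varepsilon(u)\ge\tfrac12\tau_0^2-\Lambda(\tau_0+C\varepsilon)^{2^*}=E-O(\varepsilon).\qquad∎
$$

The next lemma is the main analytic step. A nonzero weak limit uses up almost all of the allowed kinetic norm. What remains is small, so its energy is positive unless it vanishes.

**Lemma 4.** *There is $\eta\in(0,\tau_0)$ with the following property. Let $\varepsilon_n\to0$ and $u_n\in H_{\varepsilon_n}$ satisfy*
$$
\tau(u_n)\le\tau_0+3\eta,\qquad J_{\varepsilon_n}(u_n)\to E,\qquad\|J_{\varepsilon_n}'(u_n)\|\to0 .
$$
*Then, along a subsequence, $\tau(u_n)\to\tau_0$, and there are points $y_n\to y\in K$ such that*
$$
w_n(x):=e^{-iA(y_n)\cdot x}\,u_n(x+y_n/\varepsilon_n)
$$
*converges in $L^{2^*}$ to a function $U$ whose modulus is a positive least energy solution of (2).*

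*Proof.* **A nonzero limit.** By (5), $\|u_n\|$ is bounded. Also $\liminf\|u_n\|>0$, since $E>0$ and $|J_\varepsilon(u)|\le C(\|u\|^2+\|u\|^q)$.

Tile $\mathbb R^N$ by unit cubes $P$. Let $M_n$ be the largest value of $\|u_n\|_{L^q(P)}$ over the cubes meeting $\varepsilon_n^{-1}\operatorname{supp}\chi$. By (6), (T1) and Sobolev's inequality on each cube,
$$
\tfrac12\|u_n\|^2-o(1)\le C\int\chi(\varepsilon_nx)|u_n|^q\le CM_n^{q-2}\sum_P\|u_n\|_{L^q(P)}^2\le CM_n^{q-2}\|u_n\|^2 .
$$
So $\liminf M_n>0$. Choose $y_n\in\operatorname{supp}\chi$ with $y_n/\varepsilon_n$ in a maximizing cube. We may assume $y_n\to y\in\Omega$.

Put $A_n(x)=A(y_n+\varepsilon_nx)-A(y_n)$ and $D_n=\nabla-iA_n$. Then $A_n\to0$ locally uniformly, $\|D_nw_n\|_2=\tau(u_n)$, and $w_n$ is bounded in $L^2$. Along a subsequence, therefore, $w_n\to U\ne0$ weakly in $H^1_{\rm loc}$, strongly in $L^q_{\rm loc}$ and almost everywhere. Moreover $D_nw_n\rightharpoonup\nabla U$ in $L^2$, and $U\in H^1$.

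For $\varphi\in C_c^\infty$ we have $D_n\varphi\to\nabla\varphi$ in $L^2$, and the hypothesis on $J'_{\varepsilon_n}(u_n)$ gives
$$
\operatorname{Re}\int \Big(D_nw_n\cdot\overline{D_n\varphi}-g(y_n+\varepsilon_nx,|w_n|)\,w_n\bar\varphi\Big)\to0 .
$$
Hence $-\Delta U=g(y,|U|)U$, and $\|\nabla U\|_2\ge\tau_0$ by Lemma 2.

**The remainder vanishes.** We may assume that $\rho=\lim\|D_nw_n-\nabla U\|_2$ exists. By weak convergence,
$$
\lim\tau(u_n)^2=\|\nabla U\|_2^2+\rho^2,\qquad\text{so}\qquad\rho^2\le(\tau_0+3\eta)^2-\tau_0^2. \tag{8}
$$
By (T1), $\|w_n-\varphi\|_{2^*}\le S\|D_nw_n-D_n\varphi\|_2$ for $\varphi\in C_c^\infty$. Letting $n\to\infty$ and then $\varphi\to U$ in $H^1$ gives
$$
\limsup\|w_n-U\|_{2^*}\le S\rho. \tag{9}
$$
By (4), there is a constant $C_0$, independent of $\eta$ and of the sequence, such that
$$
C_0\big(|w_n-U|^{2^*}+|U|^{2^*}\big)-G(y_n+\varepsilon_nx,|w_n|)\ge0 .
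$$
Fatou's lemma for these functions, together with (9), yields
$$
\limsup\int G(y_n+\varepsilon_nx,|w_n|)\le\int G(y,|U|)+C_0(S\rho)^{2^*}.
$$
Using (8) and (T2), we conclude that
$$
E=\lim J_{\varepsilon_n}(u_n)\ge\tfrac1N\|\nabla U\|_2^2+\tfrac12\rho^2-C_0(S\rho)^{2^*}.
$$
Fix $\eta$ so small that the bound in (8) forces $C_0(S\rho)^{2^*}\le\frac14\rho^2$. Since $\frac1N\|\nabla U\|_2^2\ge E$, we obtain $\rho=0$ and $\|\nabla U\|_2=\tau_0$. The conclusions follow from (8), (9) and Lemma 2. ∎

## 4. Counting critical points

By (T4), there are an open set $Y\supset K$ and positive-degree classes $\alpha_1,\dots,\alpha_k\in\bar H^*(Y)$ such that
$$
\alpha:=(\alpha_1\smile\dots\smile\alpha_k)|_K\ne0 .
$$
If $k=0$, then $\alpha=1$. Define a continuous barycentre on $H_\varepsilon\setminus\{0\}$ by
$$
\beta(u)=\frac{\int\varepsilon x\,\chi(\varepsilon x)\,|u|^{2^*}}{\int|u|^{2^*}} .
$$

**Corollary 5.** *Let $r>0$ be small enough and $0<\varepsilon\le r$. Suppose that*
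$$
\tau(u)\le\tau_0+3\eta,\qquad|J_\varepsilon(u)-E|\le r^2,\qquad\|J_\varepsilon'(u)\|\le3r .
$$
*Then every $\tilde u$ with $\|\tilde u-u\|\le r$ satisfies $\tau(\tilde u)\le\tau_0+\eta$, $\tilde u\ne0$ and $\beta(\tilde u)\in Y$.*

*Proof.* Otherwise take counterexamples $u_n,\tilde u_n$ with $r_n\to0$, and apply Lemma 4 to $u_n$. Along a subsequence, $\tau(\tilde u_n)\to\tau_0$ and $|\tilde u_n(\cdot+y_n/\varepsilon_n)|\to|U|\neq0$ in $L^{2^*}$. The map $x\mapsto x\chi(x)$ is bounded and continuous, so $\beta(\tilde u_n)\to y\chi(y)=y\in K$. This is a contradiction. ∎

**Proposition 6.** *For every small $r>0$ there is $\varepsilon(r)>0$ such that, for $\varepsilon<\varepsilon(r)$, the set*
$$
\Sigma=\{u\in H_\varepsilon:\ \tau(u)\le\tau_0+\eta,\ |J_\varepsilon(u)-E|\le r^2\}
$$
*contains $k+1$ nonzero critical points of $J_\varepsilon$ with pairwise distinct moduli.*

*Proof.* Take $r\le\eta$ so small that Corollary 5 applies, $r^2<E$, and $e(\tau_0\pm\eta)<E-r^2$. In particular $0\notin\Sigma$.

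**Step 1: a cylinder of test functions.** Let $I=[\tau_0-\eta,\tau_0+\eta]$ and $Q=I\times K$, and let $\pi:Q\to K$ be the projection.

By density, dilation and translation, there is a real $\phi\in C_c^\infty$ with $\|\nabla\phi\|_2=1$ and $\int x|\phi|^{2^*}=0$ for which $\lambda=\int G_0(|\phi|)$ is as close to $\Lambda$ as we wish. Choose it so that $\frac12s^2-\lambda s^{2^*}$ is less than $E+r^2$ on $I$ and less than $E-r^2$ on $\partial I$.

The dilate $\phi_s(x)=\phi(s^{-2/(N-2)}x)$ has $\|\nabla\phi_s\|_2=s$ and $\int G_0(|\phi_s|)=\lambda s^{2^*}$. Define a continuous map $\gamma:Q\to H_\varepsilon$ by
$$
\gamma(s,y)(x)=e^{iA(y)\cdot x}\phi_s(x-y/\varepsilon).
$$
On the support of this function, $|\varepsilon x-y|\le C\varepsilon$. By continuity of $A$ and $G$, we have $\tau(\gamma(s,y))\to s$ and $J_\varepsilon(\gamma(s,y))\to\frac12s^2-\lambda s^{2^*}$ as $\varepsilon\to0$, uniformly on $Q$. Also $\chi(\varepsilon x)=1$ on that support for small $\varepsilon$. Hence, for all small $\varepsilon\le r$,
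$$
\beta\circ\gamma=\pi,\qquad\tau\circ\gamma\le\tau_0+2\eta,\qquad J_\varepsilon\circ\gamma\le E+r^2\qquad\text{on }Q, \tag{10}
$$
$$
J_\varepsilon\circ\gamma<E-r^2,\qquad\pm(\tau\circ\gamma-\tau_0)>0\qquad\text{on }\{\tau_0\pm\eta\}\times K, \tag{11}
$$
and, by Lemma 3,
$$
J_\varepsilon\ge E-r^2\qquad\text{on }\{\tau=\tau_0\}. \tag{12}
$$
Fix such an $\varepsilon$ and write $J=J_\varepsilon$.

**Step 2: the flow.** Let $\mathcal C$ be the set of critical points in $\Sigma$. Suppose, for contradiction, that its elements have at most $k$ distinct moduli. At a critical point, both $\beta(u)$ and $J(u)=J(u)-\frac12J'(u)u$ depend only on $|u|$. So $\beta(\mathcal C)$ and $J(\mathcal C)$ have at most $k$ elements each.

By Corollary 5, $\beta(\mathcal C)\subset Y$. Let $Y_0\subset Y$ be a finite union of disjoint open balls containing $\beta(\mathcal C)$. Then $O=\beta^{-1}(Y_0)$ is an open neighbourhood of $\mathcal C$.

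By (5) and Lemma 1, every sequence in $\Sigma$ along which $J'\to0$ has a subsequence converging to a point of $\mathcal C$. We can therefore choose first $\mu>0$ and then $\sigma\in(0,\min\{\mu,r\})$ such that, for $u\in\Sigma$,
$$
\|J'(u)\|\ge2\mu\quad\text{if }\operatorname{dist}(u,H_\varepsilon\setminus O)\le\mu, \tag{13}
$$
$$
\|J'(u)\|\ge2\sigma\quad\text{if }|J(u)-c|\ge\mu^2\text{ for all }c\in J(\mathcal C). \tag{14}
$$

There is a locally Lipschitz vector field $W$ on $H_\varepsilon$ with
$$
\|W(u)\|\le1,\qquad J'(u)W(u)\ge(\|J'(u)\|-\sigma)_+ .
$$
Indeed, near any $u_0$ a constant vector satisfies both conditions: take $0$ if $\|J'(u_0)\|<\sigma$, and the normalized gradient at $u_0$ otherwise. Glue these vectors with a locally Lipschitz partition of unity.

The flow of $-W$ is global and continuous, has speed at most $1$, and does not increase $J$. For $z\in Q$, let $\gamma_t(z)$ be the trajectory starting at $\gamma(z)$. Define the compact set
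$$
Z=\{z\in Q:\ J(\gamma_t(z))\ge E-r^2\text{ for all }t\ge0\}.
$$
We will show that $\pi^*\alpha|_Z$ is both nonzero and zero.

**Step 3: $\pi^*\alpha|_Z\ne0$.** Let $P_\pm$ be the open set of those $z\in Q$ for which, at some time $t\ge0$,
$$
J(\gamma_t(z))<E-r^2\quad\text{and}\quad\pm(\tau(\gamma_t(z))-\tau_0)>0 .
$$
By (12), a trajectory never meets $\{\tau=\tau_0\}$ once it is below the level $E-r^2$. So $Q\setminus Z$ is the disjoint union of $P_+$ and $P_-$. The compact sets $Q_\pm=Q\setminus P_\mp$ therefore have union $Q$ and intersection $Z$. By (11), the map $i_\pm(y)=(\tau_0\pm\eta,y)$ sends $K$ into $Q_\pm$.

If $\pi^*\alpha|_Z=0$, Mayer–Vietoris gives $\xi\in\bar H^*(Q)$ that restricts to $\pi^*\alpha$ on $Q_+$ and to $0$ on $Q_-$. Since $i_+$ and $i_-$ are homotopic in $Q$, this gives $\alpha=i_+^*\xi=i_-^*\xi=0$, which is false.

**Step 4: trajectories from $Z$ stay in $\Sigma\cap\beta^{-1}(Y)$.** Let $z\in Z$ and $u(t)=\gamma_t(z)$. By (10), $|J(u(t))-E|\le r^2$ for all $t\geq0$. Hence
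$$
\int_0^\infty(\|J'(u(t))\|-\sigma)_+\,dt\le2r^2. \tag{15}
$$
So each interval $[jr,(j+1)r]$, $j=0,1,\dots$, contains a time $t^*$ with $\|J'(u(t^*))\|\le2r+\sigma\le3r$. Throughout that interval, $\|u(t)-u(t^*)\|\le r$.

If $\tau(u(jr))\le\tau_0+2\eta$, then $\tau(u(t^*))\le\tau_0+3\eta$. Corollary 5 then gives $\tau(u(t))\le\tau_0+\eta$ and $\beta(u(t))\in Y$ on the whole interval. The claim follows by induction on $j$, starting from (10).

**Step 5: $\pi^*\alpha|_Z=0$.** Put $L=3r^2/\sigma$ and $t_j=j(L+2\mu)$. We claim that $Z$ is covered by the $k$ relatively open sets
$$
Z_j=\{z\in Z:\gamma_{t_j}(z)\in O\},\qquad j=1,\dots,k .
$$

Let $z\in Z$ and $u(t)=\gamma_t(z)$. For $j=0,\dots,k$, the interval $[t_j+\mu,t_{j+1}-\mu]$ has length $L$. By Step 4, (14) and (15), it contains a time $s_j$ such that $|J(u(s_j))-c_j|<\mu^2$ for some $c_j\in J(\mathcal C)$.

If $1\le j\le k$ and $z\notin Z_j$, then (13) applies to $u(t)$ for $|t-t_j|\le\mu$. Thus
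$$
J(u(s_{j-1}))-J(u(s_j))\ge2\mu(2\mu-\sigma)\ge2\mu^2,
$$
and so $c_{j-1}>c_j$. If $z$ lay in none of the $Z_j$, we would have $k+1$ distinct elements $c_0>\dots>c_k$ of $J(\mathcal C)$, which is impossible. This proves the claim. For $k=0$ it says that $Z$ is empty.

By (10) and Step 4, the maps $\beta\circ\gamma_t:Z\to Y$, $0\le t\le t_j$, form a homotopy from $\pi$ to a map sending $Z_j$ into $Y_0$. The set $Y_0$ has no cohomology in positive degree, so $\pi^*(\alpha_j|_K)$ vanishes on $Z_j$. By (T4), the product $\pi^*\alpha$ vanishes on $Z$. This contradicts Step 3. ∎

## 5. Proof of the theorem

Apply Proposition 6 with $r=r_\varepsilon$ tending to $0$ so slowly that $\varepsilon<\varepsilon(r_\varepsilon)$. For all small $\varepsilon$ we obtain nonzero critical points $u^0_\varepsilon,\dots,u^k_\varepsilon$ of $J_\varepsilon$ with distinct moduli, such that
$$
\tau(u_\varepsilon^j)\le\tau_0+\eta,\qquad J_\varepsilon(u_\varepsilon^j)\to E .
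$$
Set $v^j_\varepsilon(x)=u^j_\varepsilon(x/\varepsilon)$. It remains to remove the truncation and prove concentration.

Fix $j$ and a sequence $\varepsilon_n\to0$. Pass to a subsequence given by Lemma 4, and keep the notation of its proof. Then $w_n\to U$ in $L^{2^*}$ and
$$
-D_n^2w_n=g_nw_n,\qquad g_n(x)=g(y_n+\varepsilon_nx,|w_n(x)|). \tag{16}
$$

**Kato's inequality.** For $\nu>0$ let $\theta=(|w_n|^2+\nu^2)^{1/2}$. Then $\nabla\theta=\operatorname{Re}(\bar w_nD_nw_n)/\theta$, so $|\nabla\theta|\le|D_nw_n|$. Testing (16) with $\varphi w_n/\theta$, where $0\le\varphi\in C_c^\infty$, gives
$$
\int\nabla\theta\cdot\nabla\varphi+\int\frac{\varphi}{\theta}\big(|D_nw_n|^2-|\nabla\theta|^2\big)=\int g_n\frac{|w_n|^2}{\theta}\varphi .
$$
Drop the nonnegative second term, let $\nu\to0$, and use (4). We obtain, weakly,
$$
-\Delta|w_n|+\kappa|w_n|\le h(|w_n|)\,|w_n|. \tag{17}
$$

**The truncation is inactive.** The functions $h(|w_n|)$ are bounded in $L^p$ for $p=2^*/(q-2)>N/2$. By (T3),
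$$
\sup_{B_1(x)}|w_n|\le C\|w_n\|_{L^{2^*}(B_2(x))}
$$
with $C$ independent of $n$ and $x$. Since $w_n$ converges in $L^{2^*}$, the $w_n$ are uniformly bounded and tend to $0$ at infinity uniformly in $n$. So there is $R$ such that $h(|w_n|)=0$ outside $B_R$ for all $n$.

On $B_R$ we have $\chi(y_n+\varepsilon_nx)=1$ for large $n$, because $y_n\to y\in K$. Thus $g_n=f(|w_n|^2)-V(y_n+\varepsilon_nx)$ on all of $\mathbb R^N$, and $v^j_{\varepsilon_n}$ solves (1).

**Decay.** The function $\psi=Ce^{-\sqrt\kappa|x|}$ satisfies $-\Delta\psi+\kappa\psi\ge0$. Choose $C$, independent of $n$, so that $\psi\ge|w_n|$ on $B_{R+1}$. The right side of (17) vanishes outside $B_R$. Subtracting the two inequalities and testing with $(|w_n|-\psi)_+$ gives
$$
|w_n(x)|\le Ce^{-\sqrt\kappa|x|}\qquad\text{on }\mathbb R^N. \tag{18}
$$

**Uniform convergence.** Equation (16) reads
$$
\Delta w_n=i\operatorname{div}(A_nw_n)+iA_n\cdot\nabla w_n+(|A_n|^2-g_n)w_n ,
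$$
where $A_n$, $g_n$ and $w_n$ are locally bounded uniformly in $n$. By interior $L^p$ estimates, a bound for $w_n$ in $W^{1,p}_{\rm loc}$ implies one in $W^{1,\tilde p}_{\rm loc}$ whenever $p\le\tilde p<\infty$ and $1/\tilde p\ge1/p-1/N$. Starting from $p=2$, finitely many steps reach an exponent larger than $N$. So the $w_n$ are locally equicontinuous. Together with (18), this shows that $w_n\to U$ uniformly on $\mathbb R^N$.

**Maximum points.** By (18) and $U\ne0$, for large $n$ the function $|w_n|$ attains its maximum, and all its maximum points lie in a fixed ball. Any maximum point of $|v^j_{\varepsilon_n}|$ is therefore of the form $a_n=y_n+\varepsilon_nb_n$ with $(b_n)$ bounded. Hence $a_n\to y\in K$, and (18) gives
$$
|v^j_{\varepsilon_n}(x)|\le C'e^{-\sqrt\kappa|x-a_n|/\varepsilon_n}.
$$
Along a further subsequence $b_n\to b$. Then $|v^j_{\varepsilon_n}(a_n+\varepsilon_n\,\cdot)|$ converges uniformly to $|U(\cdot+b)|$, a positive least energy solution of (2). This proves assertion 3.

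Every sequence $\varepsilon_n\to0$ has a subsequence with all the properties above. Arguing by contradiction, we conclude that for every small $\varepsilon$ the function $v^j_\varepsilon$ is a continuous solution of (1) whose modulus attains its maximum, and that assertions 1 and 2 hold, with $c=\sqrt\kappa$. ∎
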